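# An elementary proof of the Eyring–Kramers law for Morse–Bott potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assal, Bony and Michel obtained complete asymptotic expansions for all the small eigenvalues of the Witten Laplacian of a confining Morse–Bott function. We give a short, self-contained proof of their theorem under the same hypotheses. The eigenvalues are counted by completing a square. Each quasimode is the Gaussian distribution function of one globally defined phase. This phase is produced near the saddles by an explicit iteration and extended by a convex combination. No microlocal analysis, Agmon estimates, invariant manifolds or Borel summation are used.

## 1. Introduction

### 1.1. The theorem

Let $f\in C^\infty(\mathbb R^d;\mathbb R)$ and $H=\operatorname{Hess}f$. For $0<h\le 1$, consider the Witten Laplacian
$$\Delta_f=-h^2\Delta+|\nabla f|^2-h\Delta f .$$

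**(A1)** Outside a compact set $K$, we have $f\ge -C$, $|\nabla f|\ge 1/C$ and $|H|\le C|\nabla f|^2$.

**(A2)** The critical set of $f$ is a finite disjoint union of compact connected boundaryless submanifolds $\Gamma$. At each of their points, the restriction $H_\perp$ of $H$ to the normal space is nondegenerate.

Write $d_\Gamma=\dim\Gamma$ and $X_\sigma=\{f<\sigma\}$. The *index* of $\Gamma$ is the number of negative eigenvalues of $H$ on it. Critical manifolds of index $0$ are called *minima*, and $n$ denotes their number. If $\Gamma$ has index $1$, the negative eigenvalue of $H(s)$, $s\in\Gamma$, is denoted by $-\kappa(s)$.

A *tube* around $\Gamma$ is a set $T_\Gamma=\Gamma+B(0,r)$ with $r$ small. Its points are written uniquely as $x=s+z$, with $s\in\Gamma$ and $z$ in the normal space $\mathcal N_s$. A manifold $\Gamma$ of index $1$ is *separating* if, for all small tubes, $T_\Gamma\cap X_{f(\Gamma)}$ has exactly two components and they lie in different components of $X_{f(\Gamma)}$.

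The minima are labelled as in [HKN, HHS, ABM]. Let $\sigma_1=+\infty$, and let $\sigma_2>\sigma_3>\cdots$ be the values of $f$ on the separating manifolds. At step $i$, take each component $E$ of $X_{\sigma_i}$ that contains no previously labelled minimum, and label one minimum $m\subset E$ on which $f|_E$ is smallest. Put
$$E(m)=E,\qquad \sigma(m)=\sigma_i,\qquad S(m)=\sigma_i-f(m).$$
Let $\mathbf j(m)$ be the set of separating manifolds that meet $\partial E(m)$. The minimum labelled at step $1$ is denoted by $\underline m$. Every minimum gets labelled, and $\mathbf j(m)\neq\emptyset$ for $m\ne\underline m$; these two facts are proved in the Appendix.

**(A3)** For each minimum $m$, the function $f|_{E(m)}$ attains its minimum only on $m$. The sets $\mathbf j(m)$ are pairwise disjoint.

For a minimum $m$ and a separating manifold $\Gamma$, put
$$I_m=\int_m|\det H_\perp|^{-1/2}\,ds,\qquad I_\Gamma=\int_\Gamma\kappa\,|\det H_\perp|^{-1/2}\,ds .$$
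For $m\neq\underline m$, put $d_m^{\max}=\max_{\Gamma\in\mathbf j(m)}d_\Gamma$ and
$$\Lambda_m(h)=\mathcal D(m)\,h^{\frac{d_m-d_m^{\max}}2+1}e^{-2S(m)/h},\qquad
\mathcal D(m)=\frac{\pi^{\frac{d_m-d_m^{\max}}2-1}}{I_m}\sum_{\substack{\Gamma\in\mathbf j(m)\\ d_\Gamma=d_m^{\max}}}I_\Gamma .$$

**Theorem** ([ABM, Theorem 1.7]). *Assume (A1)–(A3). There are $\eta_0,h_0>0$ such that, for $h\le h_0$, the spectrum of $\Delta_f$ in $[0,\eta_0h^2]$ consists of exactly $n$ eigenvalues $\lambda(m,h)$, counted with multiplicity and indexed by the minima. We have $\lambda(\underline m,h)=0$ and, for $m\ne\underline m$,*
$$\lambda(m,h)=\Lambda_m(h)\,\alpha_m(h),\qquad \alpha_m(h)\sim 1+\sum_{j\ge1}\alpha_{m,j}h^{j/2},\quad \alpha_{m,j}\in\mathbb R .$$

### 1.2. Previous work

For Morse functions, the leading term is due to Bovier, Gayrard and Klein [BGK], and the complete expansion to Helffer, Klein and Nier [HKN]. Error-function test functions appear in [BEGK, LM]. Bony, Le Peutrec and Michel [BLM] made them accurate to all orders by using a nonlinear, $h$-dependent phase. Assal, Bony and Michel [ABM] extended that method to prove the Theorem.

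To my knowledge, theirs is the only existing proof. Other work on degenerate potentials gives leading terms in different settings. It covers eigenvalues for isolated degenerate critical points [D], capacities [AJV], and transition times between singular wells through a Morse saddle [WZ].

### 1.3. What is new

The contribution of this paper is the proof. We keep the error-function ansatz of [BLM, ABM] and the resulting expression (5) for the residual. The main steps are replaced as follows.

| Step | In [ABM] | Here |
|---|---|---|
| Counting eigenvalues | Helffer–Sjöstrand theory of submanifold wells, Agmon distance, Melin–Hörmander inequality | One completed square and a Poincaré inequality on cubes (§3) |
| Topology near a saddle | Star-shaped charts and continuation along $\Gamma$ | Convexity in the normal fibres (§4) |
| Local phase | Invariant Lagrangian manifolds, eikonal equation, transport hierarchy, two Borel summations | Finitely many steps of one explicit iteration (§5) |
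| Global quasimodes | Several cutoffs and relations between supports | One convex combination of phases (§6) |
| Eigenvalues | Ordered Gram–Schmidt process and a graded matrix lemma | Min–max (§7) |

Several ingredients have known antecedents. Section 3 follows the Lyapunov function method for Poincaré inequalities [BBCG], used at low temperature in [MS] and for manifolds of minima in [GHS]; an explicit vector field replaces the Lyapunov function. The operator $G$ in §5 is the method of characteristics (cf. [DS, Ch. 3]) applied to a fibrewise linear field. The projection estimate in §7 is of Temple–Kato type (cf. [G, LM]).

## 2. Preliminaries

Functions are real-valued, $h$ is small, and the constants $c,C>0$ do not depend on $h$.

**Growth.** Outside $K$, the function $f$ decreases at rate at least $1/C$ along the unit-speed flow of $-\nabla f/|\nabla f|$. Since $f$ is bounded below, this gives $\operatorname{dist}(x,K)\le C(f(x)-\inf f)$. So $f$ grows at least linearly. The measure $d\rho=e^{-2f/h}dx$ is therefore finite, and
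$$\rho(\{f\ge a\})\le e^{-2a/h}\int e^{-2(f-a)}dx= C_a\,e^{-2a/h}. \tag{1}$$

**Conjugation.** The operator $\Delta_f$ is the self-adjoint (Friedrichs) extension from $C_c^\infty$. The map $u\mapsto ue^{-f/h}$ makes it unitarily equivalent to
$$L=-h^2\Delta+2h\nabla f\cdot\nabla\quad\text{on }L^2(\rho),\qquad\text{with form}\quad \mathcal E(u,v)=h^2\int\nabla u\cdot\nabla v\,d\rho .$$
We write $\mathcal E(u)=\mathcal E(u,u)$, and $\|\cdot\|$ for the norm of $L^2(\rho)$. Since $\rho$ is finite, cutoffs $\chi(x/R)$ converge to $1$ in the form norm. Hence $1\in D(L)$ and $L1=0$. It follows that $D(L)$ contains every smooth function that is constant outside a compact set.

Besides the spectral theorem and min–max, we use two classical results.

**Morse–Bott lemma** [BH]. Near each point of a minimum $m$ there are coordinates $(y,y')\in\mathbb R^{d_m}\times\mathbb R^{d-d_m}$, centred at that point, in which $f=f(m)+|y'|^2$.

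**Laplace's method.** Let $\phi$ be smooth, with $\nabla\phi=0$ and $\operatorname{Hess}_\perp\phi>0$ on a compact connected submanifold $Z$. If $T$ is a small tube around $Z$ and $a\in C^\infty(\overline T\times[0,1])$, then
$$\int_T a(x,h)e^{-2\phi/h}dx\sim(\pi h)^{\frac{d-d_Z}2}e^{-2\phi(Z)/h}\sum_{j\ge0}c_jh^j,\qquad c_0=\int_Z\frac{a(s,0)\,ds}{\sqrt{\det\operatorname{Hess}_\perp\phi}}. \tag{2}$$
This is the usual expansion in each normal fibre, integrated over $Z$.

## 3. There are at most $n$ small eigenvalues

**Lemma 1.** *Each minimum $m$ has a bounded open neighbourhood $W_m$ such that, for all smooth $u$,*
$$\min_{b\in\mathbb R}\int_{W_m}(u-b)^2d\rho\le C\int_{W_m}|\nabla u|^2d\rho .$$

*Proof.* Let $w>0$ be a weight on $(-a,a)$ that is nonincreasing in $|t|$. By Cauchy–Schwarz,
$$(v(t)-v(0))^2w(t)\le a\int_{-a}^a v'^2w .$$
So $w$ satisfies a Poincaré inequality with constant $2a^2$. The same holds for a product of such weights on a cube, because the variance under a product measure is at most the sum of the averaged one-variable variances.

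On a small cube in Morse–Bott coordinates, $e^{2f(m)/h}\rho$ is comparable, uniformly in $h$, to a product of the weights $1$ and $e^{-2t^2/h}$. The inequality therefore holds on such a cube.

Cover $m$ by finitely many of these open cubes $Q_i$. Let $W_m$ be their union, and let $b_i$ be the $\rho$-mean of $u$ on $Q_i$. If $Q_i\cap Q_j$ meets $m$, then $\rho(Q_i\cap Q_j)$ and $\rho(W_m)$ are both of exact order $h^{(d-d_m)/2}e^{-2f(m)/h}$. Hence
$$(b_i-b_j)^2\rho(W_m)\le C\int_{Q_i\cap Q_j}\big[(u-b_i)^2+(u-b_j)^2\big]d\rho\le C\int_{W_m}|\nabla u|^2d\rho .$$
Since $m$ is connected, any two cubes are joined by a chain of such overlaps. So we may take $b=b_1$. ∎

**Proposition 2.** *There is $\gamma>0$ such that the spectral projection $\Pi$ of $L$ on $[0,\gamma h^2)$ has rank at most $n$.*

*Proof.* Let $u\in C_c^\infty$ and let $Y$ be a smooth vector field. Expanding $\int|h\nabla u-uY|^2d\rho\ge0$ and integrating by parts gives
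$$\mathcal E(u)\ge\int\big(2Y\cdot\nabla f-|Y|^2-h\operatorname{div}Y\big)u^2d\rho .$$
Choose
$$Y=A\nabla f,\qquad A=\varepsilon\exp(-t\chi H).$$
Here $\chi\in C_c^\infty$ equals $1$ on the critical set, $t$ is a large constant fixed below, and $\varepsilon>0$ is then taken so small that $0<A\le I$ everywhere. Since $2A-A^2\ge A$, we get
$$\mathcal E(u)\ge\int Vu^2d\rho,\qquad V=\nabla f\cdot A\nabla f-h\operatorname{div}(A\nabla f).$$

Let $W=\bigcup_m W_m$. We bound $V$ from below in four regions.

* At a critical point of positive index, let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of $H$. Then
$$\operatorname{div}(A\nabla f)=\operatorname{tr}(AH)=\varepsilon\sum_i\mu_ie^{-t\mu_i}\le\varepsilon(\mu_1+d/t).$$
By compactness we can fix $t$ so that this is negative at all such points. Then $V\ge ch$ on a fixed neighbourhood of them.
* Outside a large ball, $V=\varepsilon(|\nabla f|^2-h\Delta f)\ge c$ by (A1).
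* On $W$, we have $V\ge-Ch$.
* On the remaining compact set $\nabla f\ne0$, so $V\ge c$.

Thus
$$ch\|u\|^2\le\mathcal E(u)+Ch\int_Wu^2d\rho. \tag{3}$$
Both (3) and Lemma 1 extend to the form domain by density. If $\int_{W_m}u\,d\rho=0$ for every $m$, Lemma 1 bounds the last term of (3) by $Ch^{-1}\mathcal E(u)$. So $\mathcal E(u)\ge\gamma h^2\|u\|^2$ on a subspace of codimension at most $n$. This subspace meets $\operatorname{Ran}\Pi$ only in $0$. ∎

## 4. Sublevel sets

**Lemma 3.** *Let $\Gamma$ have positive index, let $\sigma=f(\Gamma)$, and let $T$ be a small tube around $\Gamma$. One of the following holds, independently of the radius of $T$.*

1. *The set $T\cap X_\sigma$ is connected.*
2. *The index is $1$, there is a smooth unit field $\nu$ on $\Gamma$ with $H\nu=-\kappa\nu$, and $T\cap X_\sigma$ has exactly two components,*
$$T^\pm=\{s+z\in T\cap X_\sigma:\ \pm\nu(s)\cdot z>0\}.$$

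*Proof.* Split $z=v+w$ along the negative and positive spectral subspaces $\mathcal N_s^-$ and $\mathcal N_s^+$ of $H(s)$. In a small tube, $f(s+v+w)$ is strictly concave in $v$ and convex in $w$. Since $\nabla f(s)=0$, we have $f(s+w)\ge\sigma$, and $f(s+v)<\sigma$ for $v\neq0$.

So if $s+v+w\in T\cap X_\sigma$, then $v\ne0$, and by convexity the segment from this point to $s+v$ stays in $T\cap X_\sigma$. Hence $T\cap X_\sigma$ deformation retracts onto $\{s+v:0<|v|<r\}$. Its components therefore correspond to those of the unit sphere bundle of $\mathcal N^-$.

If the index is at least $2$, this bundle is connected. If the index is $1$, it is a double cover of $\Gamma$, so it is either connected or the union of two smooth sections $\pm\nu$. ∎

Let $E$ be a component of $X_\sigma$, with $\sigma<\infty$. Let $J$ be the union of the separating manifolds that meet $\partial E$. For each of them, exactly one of $T^\pm$ lies in $E$. We choose the sign of $\nu$ so that $T^+=T\cap E$. Since $s+t\nu(s)\in T^+$ for small $t>0$, we have $J\subset\partial E$. The compact set $F=\{f\le\sigma\}$ is thus the disjoint union of $J$ and
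$$F^+=\overline E\setminus J,\qquad F^-=F\setminus\overline E .$$

**Lemma 4.** *For every open set $U\supset J$, the disjoint sets $F^+\setminus U$ and $F^-\setminus U$ are compact. In a small tube $T$ around any $\Gamma\subset J$, we have $F^\pm\cap T\subset\overline{T^\pm}$.*

*Proof.* If an open set $\Omega$ contains no local minimum of $f$, then
$$F\cap\Omega\subset\overline{X_\sigma\cap\Omega}. \tag{4}$$
Taking $\Omega=T$ and using $T^+=T\cap E$ gives the second assertion.

The set $F^+\setminus U=\overline E\setminus U$ is compact. For $F^-\setminus U$, it suffices to show that $F^+$ is open in $F$. Points of $E$ are interior, so let $x\in\partial E\setminus J$. Then $f(x)=\sigma$, and $x$ is not a local minimum.

If $x$ is a regular point, let $\Omega$ be a small ball around $x$ in a chart that has $f$ as a coordinate. Otherwise $x$ lies on a nonseparating manifold of positive index, and we let $\Omega$ be a small tube around that manifold. In both cases $X_\sigma\cap\Omega$ lies in a single component of $X_\sigma$; in the second case this follows from Lemma 3. That component is $E$, because $\Omega$ meets $E$. Since $\Omega$ does not meet $J$, (4) gives $F\cap\Omega\subset F^+$. ∎

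## 5. The phase near a saddle

Let $\Phi(t)=(2\pi)^{-1/2}\int_{-\infty}^te^{-\tau^2/2}d\tau$. For $u=\Phi(\ell/\sqrt h)$, differentiation gives
$$\nabla u=\frac{e^{-\ell^2/2h}}{\sqrt{2\pi h}}\nabla\ell,\qquad Lu=\sqrt{\frac h{2\pi}}\,e^{-\ell^2/2h}R(\ell),\qquad R(\ell):=2\nabla f\cdot\nabla\ell+\ell|\nabla\ell|^2-h\Delta\ell. \tag{5}$$
The residual $R(\ell)$ will be integrated against a weight that concentrates on the saddles. So we only need it to vanish there to high finite order.

Let $\Gamma$ be separating, with tube $T$ and field $\nu$ as in Lemma 3. Put
$$\ell_*(s+z)=\sqrt{2\kappa(s)}\;\nu(s)\cdot z,\qquad B(s)=H(s)+2\kappa(s)\,\nu(s)\nu(s)^{\mathsf T}.$$
The matrix $B$ is $H$ with the sign of its negative eigenvalue reversed. It vanishes on the tangent space of $\Gamma$. It preserves $\mathcal N_s$ and is positive definite there, with determinant $|\det H_\perp|$. By Taylor's formula,
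$$\nabla\ell_*=\sqrt{2\kappa}\,\nu+O(|z|),\qquad\nabla f=H(s)z+O(|z|^2),\qquad \nabla f+\ell_*\nabla\ell_*=Bz+O(|z|^2). \tag{6}$$

**Lemma 5.** *For every integer $N\geq1$ there is a polynomial $\ell=\ell_0+h\ell_1+\cdots$ in $h$, with coefficients in $C^\infty(\overline T)$, such that*
$$\ell_0=\ell_*+O(|z|^2),\qquad |R(\ell)|\le C(h+|z|^2)^N .$$

*Proof.* Give $z$ weight $1$ and $h$ weight $3$. That is, let $\mathcal O_k$ be the space of finite sums $\sum_{j\ge0} h^ja_j$ with $a_j\in C^\infty(\overline T)$ and $a_j=O(|z|^{k-3j})$ whenever $3j<k$. Then
$$\mathcal O_k\mathcal O_l\subset\mathcal O_{k+l},\qquad \partial_{x_i}\mathcal O_k\subset\mathcal O_{k-1},\qquad h\Delta\,\mathcal O_k\subset\mathcal O_{k+1}.$$
The weight $3$ is chosen to get the last inclusion, which makes the Laplacian an error term.

Define
$$(Ga)(s+z)=\int_0^\infty e^{-t\kappa(s)}\,a\big(s+e^{-tB(s)}z\big)\,dt .$$
The matrices $e^{-tB(s)}$ are contractions. By Duhamel's formula, their derivatives in $s$ grow at most polynomially in $t$. Since $\kappa\ge c$, we may differentiate under the integral, and $G$ maps each $\mathcal O_k$ into itself. Moreover, $s+e^{-tB}z$ is the flow of the vector field $-Bz$. So $Bz\cdot\nabla+\kappa$ acts on the integrand as $-\partial_t$, which gives
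$$(Bz\cdot\nabla+\kappa)\,Ga=a. \tag{7}$$

Start from $\ell=\ell_*$ and iterate
$$\boxed{\ \ell\ \longmapsto\ \ell-\tfrac12\,G\,R(\ell).\ }$$
By (6), the terms of $R(\ell_*)$ that are linear in $z$ are $-2\kappa\ell_*+2\kappa\ell_*=0$. So $R(\ell_*)\in\mathcal O_2$.

Suppose that $\ell-\ell_*\in\mathcal O_2$ and $R(\ell)\in\mathcal O_k$, with $k\ge2$. For $p\in\mathcal O_k$,
$$R(\ell+p)=R(\ell)+2(\nabla f+\ell\nabla\ell)\cdot\nabla p+|\nabla\ell|^2p+\Big[2p\nabla\ell\cdot\nabla p+(\ell+p)|\nabla p|^2-h\Delta p\Big].$$
The bracket lies in $\mathcal O_{2k-1}+\mathcal O_{k+1}=\mathcal O_{k+1}$. By (6), the components of $\nabla f+\ell\nabla\ell-Bz$ lie in $\mathcal O_2$, and $|\nabla\ell|^2-2\kappa\in\mathcal O_1$. Therefore
$$R(\ell+p)\equiv R(\ell)+2(Bz\cdot\nabla+\kappa)p\pmod{\mathcal O_{k+1}} .$$
For $p=-\frac12GR(\ell)$, the right side vanishes by (7). So each step gains one order and preserves $\ell-\ell_*\in\mathcal O_2$.

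After finitely many steps $R(\ell)\in\mathcal O_{3N}$. Then $|R(\ell)|\le C(h+|z|^3)^N$, which implies the stated bound. ∎

## 6. The quasimodes

Fix $N\ge2$. From now on, constants and tubes may depend on $N$. Let $m\neq\underline m$, and use the notation $J,F,F^\pm$ of §4 for $E=E(m)$ and $\sigma=\sigma(m)$.

**Lemma 6.** *There is a polynomial $\ell=\ell_0+h\ell_1+\cdots$ in $h$, with coefficients in $C^\infty(\mathbb R^d)$, that is constant outside a fixed compact set, agrees near each $\Gamma\in\mathbf j(m)$ with the phase of Lemma 5, and satisfies*
$$\pm\ell_0>\sqrt{2(\sigma-f)}\quad\text{on }F^\pm. \tag{8}$$

*Proof.* Take disjoint tubes around the manifolds $\Gamma\in\mathbf j(m)$, and let $\tilde\ell$ be given on each of them by Lemma 5. Both $f+\ell_*^2/2$ and $f+\tilde\ell_0^2/2$ are of the form
$$\sigma+\tfrac12z\cdot Bz+O(|z|^3). \tag{9}$$
After shrinking the tubes, we therefore have $|\tilde\ell_0|>\sqrt{2(\sigma-f)}$ and $|\ell_*|\ge c|z|$ on $(F\cap T)\setminus\Gamma$. After shrinking again, $\tilde\ell_0=\ell_*+O(|z|^2)$ has the sign of $\ell_*$ on this set. That sign is $\pm$ on $F^\pm\cap T\subset\overline{T^\pm}$. So $\tilde\ell_0$ satisfies (8) inside the tubes.

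Let $0\le\chi\le1$ be smooth, compactly supported in the tubes, and equal to $1$ on an open set $U\supset J$. Fix $M>\sqrt{2(\sigma-\min f)}$. By Lemma 4, there is a smooth function $g$ equal to $\pm M$ on $F^\pm\setminus U$ and to $-M$ outside a compact set. Put
$$\ell=\chi\tilde\ell+(1-\chi)g .$$
Condition (8) is preserved by pointwise convex combinations, so $\ell_0$ satisfies it. ∎

Define
$$u_m=\Phi(\ell/\sqrt h)\quad(m\ne\underline m),\qquad u_{\underline m}=1 .$$
These functions lie in $D(L)$. Choose disjoint small tubes $T_m$ around the minima, with $\overline{T_m}\subset E(m)$. We write $[1]$ for any function of $h$ with an expansion $1+c_1h+c_2h^2+\cdots$, $c_j\in\mathbb R$. By (2),
$$\rho(T_m)=(\pi h)^{\frac{d-d_m}2}e^{-2f(m)/h}I_m\,[1]. \tag{10}$$

**Proposition 7.** *For $m\neq\underline m$,*
$$\mathcal E(u_m)=\frac h\pi\,e^{-2\sigma(m)/h}\sum_{\Gamma\in\mathbf j(m)}(\pi h)^{\frac{d-d_\Gamma}2}I_\Gamma\,[1]. \tag{11}$$
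*For every minimum $m$ and every minimum $m'\ne m$,*
$$\|Lu_m\|^2\le Ch^{2N}\mathcal E(u_m), \tag{12}$$
$$|\mathcal E(u_m,u_{m'})|\le Ce^{-c/h}\sqrt{\mathcal E(u_m)\,\mathcal E(u_{m'})}, \tag{13}$$
$$\|u_m-\mathbf 1_{T_m}\|^2\le Ce^{-c/h}\rho(T_m). \tag{14}$$

*Proof.* The cases of (12) and (13) that involve $\underline m$ are trivial. For $\underline m$, (14) follows from (1) and (10), since $f\ge f(\underline m)+c$ outside $T_{\underline m}$ by (A3). So let $m,m'\ne\underline m$.

Put $\phi=f+\ell_0^2/2$. By (8), we have $\phi>\sigma$ everywhere outside $J$. By (9), on $J$ we have $\phi=\sigma$, $\nabla\phi=0$ and $\operatorname{Hess}\phi=B$. Also
$$e^{-(2f+\ell^2)/h}=b\,e^{-2\phi/h},\qquad b:=e^{-(\ell^2-\ell_0^2)/h}.$$
The function $b$ is smooth in $(x,h)$ up to $h=0$, and $b(s,0)=e^{-2\ell_0(s)\ell_1(s)}=1$ on $J$. By (5),
$$\mathcal E(u_m)=\frac h{2\pi}\int|\nabla\ell|^2\,b\,e^{-2\phi/h}dx,\qquad \|Lu_m\|^2=\frac h{2\pi}\int R(\ell)^2\,b\,e^{-2\phi/h}dx .$$
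Both integrands are supported in a fixed compact set. So the region outside small tubes around $J$ contributes $O(e^{-(2\sigma+c)/h})$.

*Proof of (11).* Apply (2) in each tube, using $|\nabla\ell_0|^2=2\kappa$ on $J$.

*Proof of (12).* In each tube,
$$R(\ell)^2\,b\,e^{-2\phi/h}\le C(h+|z|^2)^{2N}e^{-c|z|^2/h}e^{-2\sigma/h}.$$
Rescaling $z$ by $\sqrt h$ shows that the integral of the right side is $O(h^{2N+(d-d_\Gamma)/2}e^{-2\sigma/h})$. Now compare with (11).

*Proof of (13).* Let primes denote the objects attached to $m'$. By (5), $|\mathcal E(u_m,u_{m'})|$ is at most $C\int e^{-(\phi+\phi')/h}dx$, taken over a fixed compact set. By (A3), $J\cap J'=\emptyset$, so $\phi+\phi'\ge\sigma+\sigma'+c$ on that set. Again compare with (11).

*Proof of (14).* We treat three regions.

* On $T_m$, (8) gives $\ell\ge c$, so $u_m=1+O(e^{-c/h})$.
* On the bounded set $X_\sigma\setminus E\subset F^-$, (8) gives $\ell\le Ch\le\sqrt h$. Since $\Phi(t)\le2e^{-t^2/2}$ for $t\le1$, we get $u_m^2e^{-2f/h}\le4b\,e^{-2\phi/h}\le Ce^{-2\sigma/h}$.
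* Everywhere else, $f\ge f(m)+c$ by (A3). There we use $0\le u_m\le1$ and (1).

Since $\sigma>f(m)$, comparison with (10) gives (14). ∎

## 7. Proof of the Theorem

Put $q_m=\mathcal E(u_m)/\rho(T_m)$. Then $q_{\underline m}=0$. For $m\ne\underline m$, (10) and (11) give
$$q_m=\frac h\pi e^{-2S(m)/h}\sum_{\Gamma\in\mathbf j(m)}(\pi h)^{\frac{d_m-d_\Gamma}2}\frac{I_\Gamma}{I_m}\,[1]=\Lambda_m(h)\big(P_m(\sqrt h)+O(h^N)\big), \tag{15}$$
where $P_m$ is a real polynomial with $P_m(0)=1$. In particular, every $q_m$ is $O(e^{-c/h})$.

**The eigenvalues to order $N$.** For $a\in\mathbb R^n$, let $u=\sum_m a_mu_m$. By (14), (13) and (12), uniformly in $a$,
$$\|u\|^2=(1+O(e^{-c/h}))\sum a_m^2\rho(T_m),\qquad \mathcal E(u)=(1+O(e^{-c/h}))\sum q_ma_m^2\rho(T_m),$$
and $\|Lu\|^2\le Ch^{2N}\mathcal E(u)$.

Let $w=u-\Pi u$, with $\Pi$ as in Proposition 2. By the spectral theorem,
$$\|w\|^2\le\frac{\mathcal E(u)}{\gamma h^2}\le Ce^{-c/h}\|u\|^2,\qquad \mathcal E(w)\le\frac{\|Lu\|^2}{\gamma h^2}\le Ch^{2N-2}\mathcal E(u).$$
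The decomposition $u=\Pi u+w$ is orthogonal for both $\|\cdot\|^2$ and $\mathcal E$. Since $2N-2\ge N$, we obtain
$$\|\Pi u\|^2=(1+O(h^N))\sum a_m^2\rho(T_m),\qquad\mathcal E(\Pi u)=(1+O(h^N))\sum q_ma_m^2\rho(T_m). \tag{16}$$

The map $a\mapsto\Pi u$ is therefore injective. By Proposition 2, it is an isomorphism onto $\operatorname{Ran}\Pi$. So the spectrum of $L$ in $[0,\gamma h^2)$ consists of exactly $n$ eigenvalues $\lambda_1\le\dots\le\lambda_n$. Min–max applied to (16) gives
$$\lambda_k=(1+O(h^N))\,q_{(k)}, \tag{17}$$
where $q_{(k)}$ is the $k$-th smallest of the numbers $q_m$. Hence $\lambda_1=0$, all the $\lambda_k$ are exponentially small, and we may take $\eta_0=\gamma/2$.

**The complete expansion.** The functions $\Lambda_m$ do not depend on $N$. Any two of them are either identical or have a ratio that tends to a limit in $[0,\infty]\setminus\{1\}$. Number the minima $m_1=\underline m,m_2,\dots,m_n$, once and for all, so that $\Lambda_{m_2}\le\dots\le\Lambda_{m_n}$ for small $h$. Define $\lambda(m_k,h)=\lambda_k$.

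For fixed $N$, the functions $\Lambda_m(h)P_m(\sqrt h)$ are in a fixed order for small $h$, and this order is compatible with that of the $\Lambda_m$. So, by (15) and (17), for each $k\ge2$ there is a real polynomial $P$ with $P(0)=1$ such that
$$\frac{\lambda(m_k,h)}{\Lambda_{m_k}(h)}=P(\sqrt h)+O(h^N).$$
The left side does not depend on $N$, and $N$ is arbitrary. By uniqueness of asymptotic coefficients, it has a complete expansion in powers of $h^{1/2}$, with real coefficients and leading term $1$. This proves the Theorem. ∎

**Remark.** The eigenvalue count without (A3), which is [ABM, Theorem 1.2], also follows. Cutoffs supported in disjoint small tubes around the minima, and equal to $1$ near them, have Rayleigh quotients $O(e^{-c/h})$. Min–max and Proposition 2 then give exactly $n$ eigenvalues in $[0,\eta_0h^2]$, all exponentially small.

## Appendix. The labelling is well defined

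We prove the two facts stated in §1.1, using only (A1), (A2) and Lemma 4.

For distinct minima $m,m'$, let $\tau=\tau(m,m')$ be the infimum of those $t$ for which $m$ and $m'$ lie in one component of $X_t$. A path from $m$ to $m'$ crosses the boundary of a small tube around each, so $\max(f(m),f(m'))<\tau<\infty$. A path in $X_\tau$ lies in some $X_t$ with $t<\tau$, so the component $E$ of $X_\tau$ that contains $m$ does not contain $m'$.

*Claim: $\partial E$ meets a separating manifold. In particular, $\tau$ is one of the $\sigma_i$.*

Otherwise, Lemma 4 with $U=\emptyset$ splits $\{f\le\tau\}$ into disjoint compact sets $F^+\supset m$ and $F^-\supset m'$. Take disjoint open neighbourhoods of these sets. Since $f$ is proper, their union contains $X_t$ for some $t>\tau$. This contradicts the definition of $\tau$ and proves the claim.

*Every minimum is labelled.* Suppose that $m$ is not. By the claim, the smallest $\tau(m,m')$ over all labelled $m'$ is some $\sigma_i$. The component of $X_{\sigma_i}$ that contains $m$ then contains no labelled minimum. This is impossible after step $i$.

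*If $m$ is labelled at step $i\ge2$, then $\mathbf j(m)\ne\emptyset$.* The component of $X_{\sigma_{i-1}}$ that contains $m$ also contains a minimum $m'$ labelled before step $i$, and $m'\not\subset E(m)$. Hence $\sigma_i\le\tau(m,m')<\sigma_{i-1}$. By the claim, $\tau(m,m')=\sigma_i$ and $\partial E(m)$ meets a separating manifold. ∎
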